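\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\underline{\textsc{Step #1}}: #2.\par}

\title[Optimal forcing and anomalous dissipation]{Optimal forcing and anomalous dissipation for the generalized SQG equation in the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

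\begin{document}

\begin{abstract}
We study the inviscid limit of the generalized Surface Quasi-Geostrophic equation with arbitrary fractional dissipation. De Rosa and Yuzbasioglu proved that, under a bound on the force, strong compactness in the Hamiltonian norm excludes anomalous dissipation. We obtain this under a weaker, scale-invariant bound, and we prove that the new bound is optimal for every equation of the family. For the Navier--Stokes equations, it follows that the implication fails for forces converging in $L^p_tL^2_x$ for all $p<2$. We also show that the compactness of the solutions cannot be dispensed with: the two-dimensional Navier--Stokes equations admit anomalous dissipation with initial velocities converging strongly in $L^2$ and forces converging to zero in $L^\infty_tL^2_x$.
\end{abstract}

\maketitle

\section{Introduction}
Fix $\alpha\in(0,1]$, $\gamma\in(0,\infty)$ and $T<\infty$. On $\T^2\times[0,T]$, with zero-average data, we study
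\begin{equation}\label{gsqg}\tag{gSQG$_\nu$}
\left\{\begin{array}{l}
\partial_t\theta^\nu+u^\nu\cdot\nabla\theta^\nu+\nu\Lambda^{2\gamma}\theta^\nu=f^\nu\\
u^\nu=\nabla^\perp\Lambda^{-2\alpha}\theta^\nu\\
\theta^\nu(\cdot,0)=\theta^\nu_0,
\end{array}\right.
\end{equation}
where $\Lambda:=(-\Delta)^{1/2}$ and $\nu\in(0,1)$. The value $\alpha=\frac12$ gives the SQG nonlinearity, and $\alpha=\gamma=1$ gives the Navier--Stokes equations for the vorticity. We write $\|\cdot\|_s$ for the norm of $\dot H^s(\T^2)$. The Hamiltonian $\frac12\|\theta^\nu\|^2_{-\alpha}$ is dissipated at the rate $\nu\|\theta^\nu\|^2_{\gamma-\alpha}$, and a sequence of solutions has no anomalous dissipation if
\begin{equation}\label{nodiss}
\lim_{\nu\to0^+}\nu\int_0^T\|\theta^\nu(t)\|^2_{\gamma-\alpha}\,dt=0.
\end{equation}

Following \cite{CLLS}, it was understood in \cite{LMP} that, for the Navier--Stokes equations, \eqref{nodiss} is a consequence of strong compactness. Forces were included in \cite{JLLL}, and the critical SQG equation was treated in \cite{DLP}. The most general statement is due to De Rosa and Yuzbasioglu \cite[Theorem 1.1]{DY}. For the Leray solutions obtained by mollification, with initial data strongly compact in $\dot H^{-\alpha}$, they prove
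\begin{equation}\label{implication}
\{\theta^\nu\}_\nu\subset L^2_t\dot H^{-\alpha}\text{ strongly compact}\quad\Longrightarrow\quad\eqref{nodiss},
\end{equation}
provided that the forces are bounded in $L_t^{(\alpha+\gamma)/\gamma}\dot H^{-\alpha}$ if $\alpha\le\gamma$, and in $L^\infty_t\dot H^{-\gamma}$ if $\alpha>\gamma$. They ask whether a bound in $L^1_t\dot H^{-\alpha}$ suffices, at least for $\alpha\le\gamma$ \cite[Remark 3.4]{DY}. They also point out that it is unknown whether the dynamics can destroy the compactness of the data. This paper addresses both issues.

Let $N_\nu:=\nu^{-\frac1{2\gamma}}$ be the dissipative frequency. For $s\in[0,\gamma]$ set $p(s):=\frac{2\gamma}{2\gamma-s}\in[1,2]$. We measure the force by
\begin{equation}\label{Fnu}
\cF_\nu(f):=\inf\Big\{\sum_iN_\nu^{s_i-\alpha}\|f_i\|_{L_t^{p(s_i)}\dot H^{-s_i}}\;:\;f=\sum_if_i\text{ a finite sum},\ s_i\in[0,\gamma]\Big\},
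\end{equation}
and the lack of compactness up to time $t$ by
$$
d(t):=\lim_{\lambda\to0^+}\limsup_{\nu\to0^+}\int_0^t\|\theta^\nu_{>\lambda N_\nu}(\tau)\|^2_{-\alpha}\,d\tau,
$$
where $g_{>N}$ is the part of $g$ at frequencies above $N$. Strong compactness in $L^2([0,t];\dot H^{-\alpha})$ implies $d(t)=0$. Our first theorem concerns the \emph{admissible} solutions of Definition \ref{D:adm}. They exist for all the data considered below, and they include the smooth solutions and those constructed in \cite{DY}.

\begin{theorem}[Compactness \& dissipation]\label{T:pos}
Let $\alpha\in(0,1]$ and $\gamma\in(0,\infty)$. Let $\{\theta^\nu\}_\nu$ be admissible solutions to \eqref{gsqg} such that
\begin{itemize}
\item[$(i)$] $\{\theta^\nu_0\}_\nu$ is strongly compact in $\dot H^{-\alpha}(\T^2)$;
\item[$(ii)$] the functions $t\mapsto\|f^\nu(t)\|_{-\alpha}$ are equi-integrable on $[0,T]$.
\end{itemize}
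Then \eqref{nodiss} holds in each of the following cases:
\begin{itemize}
\item[$(a)$] $\sup_\nu\cF_\nu(f^\nu)<\infty$ and $d(T)=0$;
\item[$(b)$] $\cF_\nu(f^\nu)\to0$ and $\liminf_{t\to0^+}t^{-1-\frac\alpha\gamma}d(t)=0$.
\end{itemize}
\end{theorem}

To compare with \cite{DY}, set
$$
p_*:=\frac{2\gamma}{2\gamma-\alpha}\quad\text{if }2\gamma>\alpha,\qquad p_*:=\infty\quad\text{otherwise}.
$$
If $\alpha\le\gamma$, then $\cF_\nu(f)\le\|f\|_{L_t^{p_*}\dot H^{-\alpha}}$, and $p_*\le\frac{\alpha+\gamma}\gamma$ with equality only for $\alpha=\gamma$. If $\alpha>\gamma$, then $\cF_\nu(f)\le N_\nu^{\gamma-\alpha}\|f\|_{L^2_t\dot H^{-\gamma}}$. So $L^\infty_t$ can be replaced by $L^2_t$, and one even falls under case $(b)$. For $\alpha\le\gamma$, splitting into low and high frequencies shows that $\cF_\nu(f^\nu)\to0$ whenever the forces are strongly compact in $L^{p_*}_t\dot H^{-\alpha}$. In case $(b)$, compactness on an arbitrarily short initial interval excludes anomalous dissipation on all of $[0,T]$.

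The next theorem shows that the bound on the force in $(a)$ cannot be relaxed to any unbounded rate.

\begin{theorem}[Optimality of the forcing]\label{T:sharp}
Let $\alpha\in(0,1]$, $\gamma\in(0,\infty)$, and let $\omega$ be any function with $\omega(\nu)\to\infty$ as $\nu\to0^+$. There exist $\theta_0\in C^\infty(\T^2)$, $f\in C^0([0,T];\dot H^{-\alpha})$, viscosities $\nu_j\to0$ and smooth solutions $\theta^j$ to \eqref{gsqg}, with datum $\theta_0$ and smooth forces $f^j$, such that
\begin{itemize}
\item[$(1)$] $\theta^j$ converges strongly in $L^2_t\dot H^{-\alpha}$;
\item[$(2)$] $f^j\to f$ strongly in $L^p_t\dot H^{-\alpha}$ for every $1\le p<p_*$;
\item[$(3)$] $\cF_{\nu_j}(f^j)+\|f^j\|_{L^\infty_t\dot H^{-\alpha}}\le\omega(\nu_j)$;
\item[$(4)$] $\liminf_j\nu_j\int_0^T\|\theta^j\|^2_{\gamma-\alpha}\,dt>0$.
\end{itemize}
\end{theorem}

Since $p_*>1$, the question in \cite[Remark 3.4]{DY} has a negative answer. Together, the two theorems give the exact threshold.

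\begin{corollary}\label{C:iff}
Let $\alpha\le\gamma$ and $p\in[1,\infty]$. The implication \eqref{implication} holds for all admissible solutions with data strongly compact in $\dot H^{-\alpha}$ and forces bounded in $L^p_t\dot H^{-\alpha}$ if and only if $p\ge\frac{2\gamma}{2\gamma-\alpha}$.
\end{corollary}

The threshold is $p=2$ for the Navier--Stokes and the critical SQG equations, and $p=\frac43$ for SQG with the full Laplacian.

We now turn to the assumption on the solutions. A force acting at high frequencies trivially destroys compactness (see for instance \cite{JLLL}), so the question is meaningful for strongly convergent forces. For the Navier--Stokes equations, \eqref{nodiss} is known without any compactness of the solutions for vorticities in the Delort class \cite{DP,ELL} and for Baire generic data \cite{G}. It does not hold in general.

\begin{theorem}[Anomalous dissipation with vanishing force]\label{T:NS}
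Let $\gamma\in(0,\infty)$. There exist a shear flow $u_0\in L^2(\T^2)$ and, for $\nu\in(0,1)$, smooth zero-average solutions to
\begin{equation}\label{NS}\tag{NS$_\nu$}
\partial_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla\pi^\nu+\nu\Lambda^{2\gamma}u^\nu=F^\nu,\qquad\operatorname{div}u^\nu=0
\end{equation}
on $\T^2\times[0,T]$ such that, as $\nu\to0^+$,
$$
\|u^\nu(0)-u_0\|_{L^2}\to0,\qquad\|F^\nu\|_{L^\infty_tL^2}+N_\nu^{-1}\|\nabla F^\nu\|_{L^\infty_tL^2}\to0,\qquad\liminf_{\nu\to0^+}\nu\int_0^T\|u^\nu\|^2_\gamma\,dt>0.
$$
\end{theorem}

This is \eqref{gsqg} with $\alpha=1$, and the example satisfies $(i)$, $(ii)$ and $\cF_\nu(f^\nu)\to0$. By Theorem \ref{T:pos}, the solutions are not compact on any interval $[0,t]$. To our knowledge, Theorems \ref{T:sharp} and \ref{T:NS} are the first examples of anomalous dissipation on $\T^2$ with data and forces converging strongly in the energy norm.

The proof of Theorem \ref{T:pos} follows the scheme of \cite{DLP,DY}, with a different higher-order bound. Both counterexamples rely on the amplification of tilted waves by a shear, which goes back to Orr \cite{Orr} (see also \cite{CC}). The use of modulated waves to act on a mean flow is familiar from \cite{Sh} and from convex integration. Iterated amplification of waves drives the three-dimensional blow-ups of \cite{CM,ABC}. The idea of truncating an inviscid cascade and moving the viscous term into the force is taken from \cite{BD}. Here the waves have to absorb a fixed part of the energy, so their feedback on the shear must be solved for.

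\begin{remark}
We do not settle the unforced problem: $F^\nu$ in Theorem \ref{T:NS} tends to zero but is not zero. We also leave open the analogue of Theorem \ref{T:NS} for $\alpha<1$, and the validity of \eqref{implication} for forces bounded in $L^p_t\dot H^{-\alpha}$ when $\gamma<\alpha$ and $p\ge p_*$.
\end{remark}

\subsection*{Organization of the paper} Theorems \ref{T:pos}, \ref{T:sharp} and \ref{T:NS} are proved in Sections \ref{S:pos}, \ref{S:sharp} and \ref{S:NS} respectively. The three sections are independent, apart from the notation.

\section{Compactness excludes dissipation}\label{S:pos}
\subsection{Notation} Points of $\T^2=(\R/2\pi\mathbb Z)^2$ are denoted by $(x,y)$. Norms and pairings on $\T$ and $\T^2$ refer to the normalized Lebesgue measure. We write $\|g\|_s:=\|\Lambda^sg\|_{L^2}$, $\|g\|_0:=\|g\|_{L^2}$, $\jb\sigma:=\sqrt{1+\sigma^2}$ and
$$
\{\psi,\theta\}:=\nabla^\perp\psi\cdot\nabla\theta=\psi_x\theta_y-\psi_y\theta_x.
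$$
For an interval $I\subset[0,T]$ set
$$
Y_I(g)^2:=\sup_I\|g\|_0^2+\nu\int_I\|g\|^2_\gamma\,dt.
$$
By interpolation, $\|g\|_{L^{2\gamma/s}(I;\dot H^s)}\le N_\nu^sY_I(g)$ for $s\in[0,\gamma]$. Since $2\gamma/s$ is the conjugate of $p(s)$,
\begin{equation}\label{dual}
\int_I|\langle f,g\rangle|\,dt\le N_\nu^\alpha\,\cF_\nu(f)\,Y_I(g).
\end{equation}

\subsection{Admissible solutions}
For smooth $\varphi$, the quadratic form $\langle\{\Lambda^{-2\alpha}\theta,\theta\},\varphi\rangle$ is bounded by $C_\varphi\|\theta\|^2_{-\alpha}$, and so it extends continuously to $\dot H^{-\alpha}$; see \cite[Theorem 4]{IM} and \cite[Proposition 2.2]{DY}. Weak solutions are understood in this sense.

\begin{definition}[Admissible solutions]\label{D:adm}
Let $\theta_0\in\dot H^{-\alpha}$ and $f\in L^1_t\dot H^{-\alpha}$ with $\cF_\nu(f)<\infty$. A weak solution $\theta\in C^0_{\rm w}([0,T];\dot H^{-\alpha})\cap L^2_t\dot H^{\gamma-\alpha}$ to \eqref{gsqg} is admissible if $Y_{[\delta,T]}(\theta)<\infty$ for all $\delta>0$, and
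\begin{align}
\|\theta(t)\|^2_{-\alpha}+2\nu\int_0^t\|\theta\|^2_{\gamma-\alpha}\,d\tau&\le\|\theta_0\|^2_{-\alpha}+2\int_0^t\langle f,\Lambda^{-2\alpha}\theta\rangle\,d\tau,\label{Ham}\\
\|\theta(t)\|^2_0+2\nu\int_{t_0}^t\|\theta\|^2_\gamma\,d\tau&\le\|\theta(t_0)\|^2_0+2\int_{t_0}^t\langle f,\theta\rangle\,d\tau\label{Ens}
\end{align}
for all $t\in[0,T]$ and, in \eqref{Ens}, for all $t_0\in(0,t)$ outside a fixed null set.
\end{definition}

By \eqref{Ham}, the quantity $H:=\sup_t\|\theta(t)\|_{-\alpha}$ is at most $\|\theta_0\|_{-\alpha}+\|f\|_{L^1_t\dot H^{-\alpha}}$. The following estimate does not distinguish between $\alpha\le\gamma$ and $\alpha>\gamma$.

\begin{proposition}[Higher-order bound]\label{P:hob}
Let $\theta$ be admissible and $\rho:=1+\frac\alpha\gamma$. For all $N\ge0$ and $t\in(0,T]$,
$$
N_\nu^{-2\alpha}\,Y_{(0,t]}(\tau^{\rho/2}\theta)^2\le C\int_0^t\|\theta_{>N}\|^2_{-\alpha}\,d\tau+Ct^\rho\Big(\frac{N^{2\alpha}}{N_\nu^{2\alpha}}H^2+\cF_\nu(f)^2\Big),
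$$
where $C$ depends only on $\alpha$ and $\gamma$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,t)$ and let $Y:=Y_{[\delta,t]}((\tau-\delta)^{\rho/2}\theta)$, which is finite. For $t'\in(\delta,t]$, integrate \eqref{Ens} at time $t'$ against $\rho(t_0-\delta)^{\rho-1}dt_0$ on $(\delta,t')$. By \eqref{dual},
$$
(t'-\delta)^\rho\|\theta(t')\|_0^2+2\nu\int_\delta^{t'}(\tau-\delta)^\rho\|\theta\|_\gamma^2\,d\tau\le\rho\int_\delta^{t'}(\tau-\delta)^{\rho-1}\|\theta\|_0^2\,d\tau+2t^{\rho/2}N_\nu^\alpha\cF_\nu(f)Y.
$$
By interpolation,
$$
\|\theta\|_0^2\le N^{2\alpha}H^2+\|\theta_{>N}\|_{-\alpha}^{\frac{2\gamma}{\alpha+\gamma}}\|\theta\|_\gamma^{\frac{2\alpha}{\alpha+\gamma}}.
$$
Since $\rho-1=\rho\frac{\alpha}{\alpha+\gamma}$ and $\nu^{-\alpha/\gamma}=N_\nu^{2\alpha}$, Young's inequality gives
$$
\rho(\tau-\delta)^{\rho-1}\|\theta\|_0^2\le\rho(\tau-\delta)^{\rho-1}N^{2\alpha}H^2+\nu(\tau-\delta)^\rho\|\theta\|^2_\gamma+CN_\nu^{2\alpha}\|\theta_{>N}\|^2_{-\alpha}.
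$$
The middle term is absorbed on the left. We take the supremum in $t'$, absorb $Y$ by Young's inequality, and let $\delta\to0^+$.
\end{proof}

\begin{proposition}[Existence]
For $\theta_0$ and $f$ as in Definition \ref{D:adm} there is an admissible solution. More precisely, every limit of the mollified system used in \cite[Proposition 2.8]{DY} is admissible.
\end{proposition}

\begin{proof}
In that system the data are mollified and the nonlinearity is replaced by $J_\eps(J_\eps u\cdot\nabla J_\eps\theta)$, where $J_\eps$ is a mollifier. Its solutions $\theta^\eps$ are smooth and satisfy \eqref{Ham} and \eqref{Ens} with equality. By \eqref{Ham} and the Aubin--Lions lemma, a subsequence converges in $C^0_{\rm w}([0,T];\dot H^{-\alpha})$ and in $L^2_t\dot H^{-\alpha}$ to a weak solution $\theta$ satisfying \eqref{Ham}.

The proof of Proposition \ref{P:hob} applies to $\theta^\eps$ and bounds $Y_{[\delta,T]}(\theta^\eps)$ uniformly in $\eps$. By interpolation, $\theta^\eps\to\theta$ in $L^2([\delta,T];L^2)$. Hence, along a subsequence, $\|\theta^\eps(t_0)\|_0\to\|\theta(t_0)\|_0$ for almost every $t_0$. In a decomposition as in \eqref{Fnu}, the mollification of $f_i$ converges strongly in $L_t^{p(s_i)}\dot H^{-s_i}$, while $\theta^\eps$ converges weakly$^*$ in the dual space on $[\delta,T]$. Thus the right-hand side of \eqref{Ens} passes to the limit, and the left-hand side is lower semicontinuous.
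\end{proof}

\subsection{Absence of dissipation}
\begin{proof}[Proof of Theorem \ref{T:pos}]
By $(i)$ and $(ii)$, we can take $H$ independent of $\nu$.

\step1{Short times}
This is essentially \cite[Proposition 2.10]{DY}. Testing the equation with finitely many Fourier modes gives
$$
\|(\theta^\nu(\delta)-\theta_0^\nu)_{\le N}\|_{-\alpha}\le C_N\delta+\int_0^\delta\|f^\nu\|_{-\alpha}\,dt.
$$
This bounds $\|\theta^\nu(\delta)\|_{-\alpha}$ from below. By \eqref{Ham},
$$
\nu\int_0^\delta\|\theta^\nu\|^2_{\gamma-\alpha}\,dt\le H\Big(\|(\theta_0^\nu)_{>N}\|_{-\alpha}+C_N\delta+2\int_0^\delta\|f^\nu\|_{-\alpha}\,dt\Big).
$$
Choosing $N$ large and then $\delta$ small makes this arbitrarily small, uniformly in $\nu$. It remains to treat $(\delta,T)$ for a fixed $\delta>0$.

\step2{Positive times}
Let $B_\nu:=\nu N_\nu^{-2\alpha}\int_\delta^T\|\theta^\nu\|_\gamma^2\,dt$. We split at the frequency $\lambda N_\nu$ and interpolate the high frequencies between $\dot H^{-\alpha}$ and $\dot H^\gamma$. This gives
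\begin{equation}\label{split}
\nu\int_\delta^T\|\theta^\nu\|^2_{\gamma-\alpha}\,dt\le\lambda^{2\gamma}TH^2+\Big(\int_0^T\|\theta^\nu_{>\lambda N_\nu}\|^2_{-\alpha}\,dt\Big)^{\frac\alpha{\alpha+\gamma}}B_\nu^{\frac\gamma{\alpha+\gamma}}.
\end{equation}
In case $(a)$, $B_\nu$ is bounded by Proposition \ref{P:hob} with $N=0$. We conclude by letting $\nu\to0^+$ and then $\lambda\to0^+$.

In case $(b)$, let $t<\delta$. Proposition \ref{P:hob} with $N=\lambda N_\nu$ and $\lambda\to0^+$ yields
$$
\limsup_{\nu\to0^+}N_\nu^{-2\alpha}\sup_{[t/2,t]}\|\theta^\nu\|_0^2\le Ct^{-\rho}d(t).
$$
For almost every $t_0\in[t/2,t]$, \eqref{Ens} and \eqref{dual} give $Y_{[t_0,T]}(\theta^\nu)\le C\|\theta^\nu(t_0)\|_0+CN_\nu^\alpha\cF_\nu(f^\nu)$. Hence $\limsup_\nu B_\nu\le Ct^{-\rho}d(t)$ for every $t<\delta$. So $B_\nu\to0$, and we conclude by \eqref{split} with $\lambda=0$.
\end{proof}

\section{Optimality of the forcing}\label{S:sharp}
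\subsection{Main idea behind Theorem \ref{T:sharp}}
Set
$$
\cE[\theta]:=\partial_t\theta+\{\Lambda^{-2\alpha}\theta,\theta\},\qquad W_k[a]:=\sqrt2\,k^\alpha a(y)\cos kx\quad(k\in\mathbb N).
$$
Every smooth zero-average $\theta$ solves \eqref{gsqg} with the force $\cE[\theta]+\nu\Lambda^{2\gamma}\theta$, so the task is to keep this expression small. We double the frequency of a sawtooth shear in three moves.
\begin{itemize}
\item[(1)] The shear straightens a weak, strongly tilted wave and gives all of its Hamiltonian to it. The outcome is a wave $W_k[a]$ with $k\gg1$.
\item[(2)] A small correction, made of even harmonics, rearranges $a(y)$ into $a(2y)$.
\item[(3)] The first move, run backwards, produces a sawtooth of twice the frequency.
\end{itemize}
The iteration reaches infinite frequency in finite time. The viscous solutions stop after move (1) of a late stage, with $k$ at the dissipative scale.

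We call \emph{transition} a smooth zero-average function on a compact time interval which is independent of time near both endpoints. Transitions can be concatenated. Shears, that is functions of $y$ only, are steady. So smooth interpolation between two shears $g_0,g_1$ in time $M$ is a transition with
\begin{equation}\label{interp1}
\|\cE\|_{-\alpha}\le CM^{-1}\|g_1-g_0\|_{-\alpha}.
\end{equation}
For smooth $a$, expanding the symbol gives $\Lambda^{-2\alpha}W_k[a]=k^{-2\alpha}W_k[a]+k^{-\alpha-2}\tilde a_k(y)\cos kx$, with $\tilde a_k$ bounded in $C^\infty$. Hence
\begin{equation}\label{interp2}
\cE[W_k[a]]=W_k[\partial_ta]+O(k^{-1})\ \text{ in }L^2,\qquad\|W_k[a]\|_{-\alpha}\le\|a\|_0.
\end{equation}
Throughout this section $k$ is chosen last, and errors which vanish as $k\to\infty$ may depend on all the other parameters. Constants $C$ depend only on $\alpha$ and $\gamma$.

\subsection{Waves on a sawtooth shear}
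Define
$$
P(y):=2\sum_{n\ge1}\frac{\cos ny}{n^2},\qquad\Theta:=\Lambda^{2\alpha}P,\qquad R(y):=2\sum_{n\ge1}\frac{1-\cos ny}{n^{4-2\alpha}}.
$$
Then $P'=y-\pi$ on $(0,2\pi)$, $R''=\Theta$ in the sense of distributions, and $\Theta\in\dot H^{-\alpha}$.

\begin{lemma}\label{L:saw}
The function $R$ is even, Lipschitz, and increasing on $[0,\pi]$. For every $M\ge1$ there exist a zero-average $P^M\in C^\infty(\T)$ and an even $a^M\in C^\infty(\T)$, vanishing near $0$, such that $(P^M)'=y-\pi$ on $(0,2\pi)\cap\operatorname{supp}a^M$ and, with $\Theta^M:=\Lambda^{2\alpha}P^M$,
$$
\|\Theta^M-\Theta\|_{-\alpha}+\|((a^M)^2)''-\Theta\|_{-\alpha}+\|a^M-\sqrt R\|_0\le e^{-M}.
$$
\end{lemma}

\begin{proof}
Writing $n^{2\alpha-3}$ as a Laplace transform and summing, we find
$$
R'(y)=\frac1{\Gamma(3-2\alpha)}\int_0^\infty\frac{t^{2-2\alpha}\sin y}{\cosh t-\cos y}\,dt.
$$
So $R$ is smooth away from $0$ and increasing on $[0,\pi]$. For $|y|\le\pi$ we have $\cosh t-\cos y\ge c(t^2+y^2)$, and $t^{2-2\alpha}\le t^{1-\alpha}$ for $t\le1$. It follows that $|R^{(i)}(y)|\le C|y|^{2-\alpha-i}$ for $i=0,1,2$.

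By interpolation between $L^2$ and $H^2$, a smooth dyadic piece of $R$ supported in $|y|\sim r$ has $H^{2-\alpha}$ norm $O(r^{1/2})$. Let $\zeta_r$ be an even cutoff equal to $0$ for $|y|\le r$ and to $1$ for $|y|\ge2r$. Summing the pieces, $\zeta_r^2R\to R$ in $H^{2-\alpha}$. Take $a^M:=\zeta_r\sqrt R$ with $r$ small, and let $P^M$ be an even mollification of $P$ at a much smaller scale.
\end{proof}

Given smooth functions $\sigma(t)$ and $b(t)$, write $a=a^M$ and set, for $y\in(0,2\pi)$,
$$
\vartheta:=k\big(x+\sigma(y-\pi)\big),\qquad K:=k\jb\sigma,\qquad w:=\sqrt2\,k^\alpha b\,a\cos\vartheta.
$$
Fix an integer $J$ with $\alpha(J+1)\ge1$, and let
$$
\bar\theta:=\dot\sigma\sum_{i=0}^JK^{-2\alpha i}\Lambda^{2\alpha i}\Theta^M.
$$

\begin{lemma}[Wave--shear interaction]\label{L:wkb}
As $k\to\infty$, uniformly on compact time intervals,
\begin{equation}\label{wkb}
\cE[\bar\theta+w]=\ddot\sigma\,\Theta^M-\frac{\alpha b^2\sigma}{\jb\sigma^{2+2\alpha}}(a^2)''+\sqrt2\,k^\alpha\dot b\,a\cos\vartheta+e_k,
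\end{equation}
where $\|e_k\|_0=O(1)$ and $\|e_k\|_{-\alpha}\to0$. Moreover $k^{-s}\|\sqrt2\,a\cos\vartheta\|_s\to\jb\sigma^s\|a\|_0$ for every $s\in\R$.
\end{lemma}

\begin{proof}
Since $a\in C_c^\infty(0,2\pi)$, the Fourier coefficients of $ae^{i\vartheta}$ are supported on the frequencies $(k,n)$ and decay rapidly in $n-k\sigma$, uniformly in $k$. This gives the last claim. Expand $(k^2+n^2)^{-\alpha}$ to second order at $n=k\sigma$, and note that multiplication by $n-k\sigma$ replaces $a$ by $-ia'$. With $c:=2\alpha\sigma\jb\sigma^{-2-2\alpha}$ we obtain
$$
\psi^\flat:=\Lambda^{-2\alpha}w-K^{-2\alpha}w=-\sqrt2\,bc\,k^{-\alpha-1}a'\sin\vartheta+c_2(t)k^{-\alpha-2}a''\cos\vartheta+r,
$$
where $c_2$ is bounded and $\|\nabla r\|_0=O(k^{-\alpha-2})$. In the variables $(\vartheta,y)$ the bracket reads $\{F,G\}=k(F_\vartheta G_y-F_yG_\vartheta)$. Therefore, up to $O(k^{-1})$ in $L^2$,
$$
\{\Lambda^{-2\alpha}w,w\}=\{\psi^\flat,w\}=-2b^2c\,\big((a')^2\cos^2\vartheta+aa''\sin^2\vartheta\big).
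$$
The average of this expression in $x$ is $-\frac12b^2c\,(a^2)''$. The rest is bounded and has frequency $\pm2k$ in $x$, so it is $O(k^{-\alpha})$ in $\dot H^{-\alpha}$.

The cross terms equal
$$
\{\Lambda^{-2\alpha}\bar\theta-K^{-2\alpha}\bar\theta,w\}+\{\psi^\flat,\bar\theta\}.
$$
The sum defining $\bar\theta$ telescopes to $\Lambda^{-2\alpha}\bar\theta-K^{-2\alpha}\bar\theta=\dot\sigma P^M+O(k^{-2})$ in $C^1$. So the cross terms equal $-\dot\sigma(y-\pi)w_x$, up to an error which is bounded in $L^2$ and has frequency $\pm k$ in $x$. This term cancels the part of $\partial_tw$ in which the derivative falls on $\sigma$. Finally, $\cE[\bar\theta]=\partial_t\bar\theta=\ddot\sigma\Theta^M+O(k^{-2\alpha})$.
\end{proof}

\begin{lemma}[From a shear to a wave]\label{L:move}
For $M$ large and $k\ge k_0(M)$ there is a transition $\theta$ of duration $5M$ from $\Theta^M$ to $W_k[a^M]$ such that, at all times,
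$$
\|\theta\|_{-\alpha}\le C,\qquad\|\cE[\theta]\|_{-\alpha}\le CM^{-1-\alpha},\qquad\|\theta\|_{2\gamma-\alpha}\le Ck^{2\gamma}M^{(2\gamma-\alpha)_+},
$$
and $\|\cE[\theta]\|_0+k^{-2\gamma}\|\theta\|_{2\gamma}\le C_Mk^\alpha$.
\end{lemma}

\begin{proof}
Let $\sigma_*$ solve $\dot\sigma_*=(1-\jb{\sigma_*}^{-2\alpha})^{1/2}$ with $\sigma_*(0)=-1$. It is global and negative, and it satisfies
$$
\ddot\sigma_*=\alpha\sigma_*\jb{\sigma_*}^{-2-2\alpha}.
$$
As $t\to+\infty$ it decays exponentially, together with its first two derivatives. As $t\to-\infty$ we have $|\sigma_*|\sim|t|$, $1-\dot\sigma_*=O(|t|^{-2\alpha})$ and $\ddot\sigma_*=O(|t|^{-1-2\alpha})$.

We work on $[-3M,2M]$, with cutoffs varying at scale $M$. Let $\sigma$ be $\sigma_*$, cut off to zero within $(M,2M)$, and let $b$ increase from $0$ to $1$ within $(-2M,-M)$. Take $\theta=\bar\theta+w$. By Lemma \ref{L:saw}, the first two terms in \eqref{wkb} add up to
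$$
\big(\ddot\sigma-\alpha b^2\sigma\jb\sigma^{-2-2\alpha}\big)\Theta+O(e^{-M})\qquad\text{in }\dot H^{-\alpha}.
$$
The coefficient is $O(M^{-1-2\alpha})$ for $t\le-M$, zero for $|t|\le M$, and exponentially small for $t\ge M$. For large $k$, the third term has norm at most $C|\dot b|\jb\sigma^{-\alpha}\le CM^{-1-\alpha}$.

Near $t=2M$ we have $\theta=W_k[a^M]$. On $[-3M,-2M]$, $\theta$ is a shear at distance $O(M^{-2\alpha})$ from $\Theta^M$ in $\dot H^{-\alpha}$. There we replace it by $(1-\zeta)\Theta^M+\zeta\theta$, with $\zeta(t)$ increasing from $0$ to $1$, at a cost $O(M^{-1-2\alpha})$. The remaining bounds follow from Lemma \ref{L:wkb} and $\jb\sigma\le CM$.
\end{proof}

\subsection{Doubling the frequency}
\begin{lemma}[Rearranging the envelope]\label{L:rearr}
There is $\delta\in(0,\alpha]$ with the following property. For $M$ large and $k\ge k_0(M)$ there is a transition $\theta$ of duration $3M$ from $W_k[a^M]$ to $W_k[a^M(2\,\cdot)]$ with $\|\theta\|_{-\alpha}\le C$ and $\|\cE[\theta]\|_{-\alpha}\le CM^{-1-\delta}$.
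\end{lemma}

\begin{proof}
Let $\eps>0$ be small. A family of functions is called \emph{tame} if each of its derivatives is bounded by a power of $\eps^{-1}$.

\step1{A path of envelopes}
For $s\in[\frac\pi2,\pi-\eps]$ and $y\in[0,\pi]$, consider the tent map
$$
\phi_s(y):=\pi\min\Big\{\frac ys,\frac{\pi-y}{\pi-s}\Big\}.
$$
Away from $y=s$ it solves $\partial_s\phi+\frac\phi\pi\partial_y\phi=0$, and $|\partial_y\phi|\le\pi/\eps$.

The function $\sqrt R$ is increasing and $\frac12$-H\"older on $[0,\pi]$. Extend it by constants, mollify at scale $\eps$, subtract the value at $0$ and add $\eps y$. This gives a tame function $A$ with $A(0)=0$, $\eps\le A'\le C\eps^{-1}$, and $|A-\sqrt R|\le C\eps^{1/2}$ on $[0,\pi]$. Let $\varrho:\R\to[0,\pi]$ be tame, with $0\le\varrho'\le2$, with $\varrho(r)=0$ for $r\le\eps^3$ and $\varrho(r)=\pi$ for $r\ge\pi-\eps^3$, and with $|\varrho(r)-r|\le C\eps^3$ on $[0,\pi]$. Set
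$$
a_s:=A\circ\varrho\circ\phi_s,\qquad G:=\pi^{-1}\varrho\circ A^{-1}.
$$
Then $a_s$ vanishes near $y=0$ and $y=\pi$, and it is constant near $y=s$. We extend it to an even function on $\T$, which is tame in $(s,y)$. The function $G$ is tame and vanishes on $[0,\eps^4]$. Since $G(a_s)=\phi_s/\pi+O(\eps^3)$ and $|\partial_ya_s|\le C\eps^{-2}$,
\begin{equation}\label{burgers}
|\partial_sa_s+G(a_s)\partial_ya_s|\le C\eps\qquad\text{on }[0,\pi].
\end{equation}
By the symmetry of $R$ about $\pi$,
\begin{equation}\label{ends}
\|a_{\pi-\eps}-\sqrt R\|_0+\|a_{\pi/2}-\sqrt R(2\,\cdot)\|_0\le C\eps^{1/2}.
\end{equation}

\step2{The corrector}
Let $\vartheta=kx$ and $[F_1,F_2]:=\partial_\vartheta F_1\,\partial_yF_2-\partial_yF_1\,\partial_\vartheta F_2$. Define
$$
\mathcal X(p,q):=p\int_0^q\frac{G(\sqrt{p^2+r^2})}{p^2+r^2}\,dr,\qquad X_s(y,\vartheta):=\mathcal X(a_s\cos\vartheta,a_s\sin\vartheta)\quad\text{for }y\in[0,\pi],
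$$
and extend $X_s$ as an odd function of $y$. It is tame. The map $(y,\vartheta)\mapsto(p,q)=(a_s\cos\vartheta,a_s\sin\vartheta)$ has $[q,p]=a_s\partial_ya_s$. Hence, on $[0,\pi]$,
\begin{equation}\label{Xbr}
[X_s,a_s\cos\vartheta]=a_s\partial_ya_s\,\partial_q\mathcal X=G(a_s)\partial_ya_s\cos\vartheta.
\end{equation}
In $\vartheta$, the function $X_s$ is odd and $\pi$-periodic, so it contains only the modes $\sin n\vartheta$ with $n\ge2$. We obtain a tame $Y_s$, odd in $\vartheta$, by dividing the $n$-th mode of $X_s$ by $n^{-2\alpha}-1$.

Let $s(t)$ go from $\pi-\eps$ to $\frac\pi2$ in time $M$, be constant near the endpoints, and satisfy $|\dot s|\le CM^{-1}$ and $|\ddot s|\le CM^{-2}$. Set
$$
\theta:=W_k[a_s]+k^{2\alpha-1}\dot s\,Y_s(y,kx).
$$
Expanding the symbol of $\Lambda^{-2\alpha}$, we find
$$
\Lambda^{-2\alpha}\theta-k^{-2\alpha}\theta=k^{-1}\dot s\,X_s+O(k^{-\alpha-2})
$$
in $C^1$ of the variables $(y,\vartheta)$. Since $\{\cdot,\cdot\}=k[\cdot,\cdot]$ and $\{\theta,\theta\}=0$, it follows that
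$$
\cE[\theta]=\sqrt2\,k^\alpha\dot s\,\big(\partial_sa_s\cos\vartheta+[X_s,a_s\cos\vartheta]\big)+k^{2\alpha-1}\big(\ddot s\,Y_s+\dot s^2\partial_sY_s+\dot s^2[X_s,Y_s]\big)+O(k^{-1}).
$$
The first group is controlled by \eqref{burgers}, \eqref{Xbr} and the symmetry in $y$. The second group is odd in $\vartheta$, so its frequencies in $x$ are at least $k$. Using $k^{\alpha-1}\le1$, for some $m=m(\alpha)$ we get
$$
\|\cE[\theta]\|_{-\alpha}\le C\eps M^{-1}+C\eps^{-m}M^{-2}+O(k^{-1}),\qquad\|\theta\|_{-\alpha}\le C+C\eps^{-m}M^{-1}.
$$
Choose $\eps:=M^{-1/(m+1)}$. Finally, connect $a^M$ to $a_{\pi-\eps}$, and $a_{\pi/2}$ to $a^M(2\,\cdot)$, by interpolation in time $M$. By \eqref{interp2} and \eqref{ends} this costs $C\eps^{1/2}M^{-1}$. The lemma follows with $\delta:=\min\{\alpha,\frac1{2m+2}\}$.
\end{proof}

For $\lambda\in\mathbb N$, let $\cS_\lambda\theta:=\lambda^\alpha\theta(\lambda x,\lambda y,\lambda^{2-\alpha}t)$. Then
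\begin{equation}\label{scaling}
\|\cS_\lambda g\|_s=\lambda^{\alpha+s}\|g\|_s,\qquad\cE[\cS_\lambda\theta]=\lambda^{2-\alpha}\cS_\lambda\cE[\theta].
\end{equation}

\begin{proposition}[Doubling]\label{P:double}
For $M'\ge M$ large there is a transition $\theta$ from $\Theta^M$ to $\cS_2\Theta^{M'}$, of duration at most $14M$, with $\|\theta\|_{-\alpha}\le C$ and $\|\cE[\theta]\|_{-\alpha}\le CM^{-1-\delta}$.
\end{proposition}

\begin{proof}
Fix a large even $k$. Lemmas \ref{L:move} and \ref{L:rearr} lead from $\Theta^M$ to $W_k[a^M(2\,\cdot)]=\cS_2W_{k/2}[a^M]$. The reflection $(x,t)\mapsto(-x,-t)$ reverses the sign of $\cE$, and it fixes shears and the waves $W_k[a]$. Applying it, and then $\cS_2$, to the transition of Lemma \ref{L:move} with frequency $k/2$, we reach $\cS_2\Theta^M$. We conclude by \eqref{interp1}.
\end{proof}

\subsection{The cascade}
\begin{proof}[Proof of Theorem \ref{T:sharp}]
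\step1{The inviscid solution}
Let $\lambda_j:=2^j$, and define $M_j$ by $M_j^{1+\delta/2}=\lambda_j^{2-\alpha}$. Apply $\cS_{\lambda_j}$ to Proposition \ref{P:double} with $M=M_j$ and $M'=M_{j+1}$. By \eqref{scaling} we get a transition from $\cS_{\lambda_j}\Theta^{M_j}$ to $\cS_{\lambda_{j+1}}\Theta^{M_{j+1}}$. Both its duration and $\|\cE\|_{-\alpha}$ are at most $CM_j^{-\delta/2}$.

We concatenate these for $j\ge j_0$, and call $t_j$ the time at which the $j$-th one starts. If $j_0$ is large, then $t_j\uparrow t_*<T$. The result is a smooth function $\theta$ on $[0,t_*)$, bounded in $\dot H^{-\alpha}$. Set $\theta_0:=\theta(0)$ and $f:=\cE[\theta]$, and extend $\theta$ and $f$ by zero to $[t_*,T]$. Then $f\in C^0([0,T];\dot H^{-\alpha})$.

\step2{The viscous solutions}
Fix $j$ large and write $\lambda=\lambda_j$. For $k$ large, to be chosen, set
$$
M:=\lambda^{\frac{2-\alpha}{1+2\gamma}},\qquad\tau:=M\lambda^{\alpha-2}=M^{-2\gamma},\qquad\nu_j:=j(\lambda k)^{-2\gamma}.
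$$
Let $\theta^j=\theta$ on $[0,t_j]$. On $[t_j,t_j+\tau]$, interpolate from $\cS_\lambda\Theta^{M_j}$ to $\cS_\lambda\Theta^M$. Then follow $\cS_\lambda$ of the transition in Lemma \ref{L:move}, which reaches $W:=W_{\lambda k}[a^M(\lambda\,\cdot)]$ at the time $t_j':=t_j+6\tau$. For $t\ge t_j'$ let $\theta^j:=e^{-j\chi(t)}W$. Here $\chi$ is smooth, $\chi=0$ near $t_j'$, $0\le\dot\chi\le1$, and $\dot\chi=1$ for $t\ge t_j'+\tau$. Define
$$
f^j:=\cE[\theta^j]+\nu_j\Lambda^{2\gamma}\theta^j.
$$

\step3{The forces}
On $[0,t_j]$ we have $f^j-f=\nu_j\Lambda^{2\gamma}\theta$, which tends to zero in $C^\infty$ as $k\to\infty$. For $t\ge t_j'$, \eqref{interp2} gives
$$
f^j=j(1-\dot\chi)e^{-j\chi}W+o(1)\qquad\text{in }L^\infty_t\dot H^{-\alpha},\text{ as }k\to\infty.
$$
So, for $k$ large, $\|f^j-f\|_{-\alpha}\le1/j$ on $[0,t_j]$ and $\|f^j\|_{-\alpha}\le1/j$ on $[t_j'+\tau,T]$.

Consider the remaining interval $I_j$, of length $7\tau$. The interpolation costs $C(e^{-M}+e^{-M_j})\tau^{-1}\le C$. Lemma \ref{L:move} and \eqref{scaling} give
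$$
\|f^j\|_{-\alpha}\le C\lambda^{2-\alpha}M^{-1-\alpha}+CjM^{(2\gamma-\alpha)_+}\le CjM^{(2\gamma-\alpha)_+}\qquad\text{on }I_j.
$$
Therefore
$$
\|f^j\|_{L^p(I_j;\dot H^{-\alpha})}\le Cj\,M^{(2\gamma-\alpha)_+-\frac{2\gamma}p}.
$$
The exponent is negative precisely for $p<p_*$, and $M$ grows exponentially in $j$. Since $\sup_{t\ge t_j}\|f\|_{-\alpha}\to0$, this proves $(2)$.

The last bound in Lemma \ref{L:move}, together with \eqref{interp2}, gives $\|f^j\|_{L^\infty_tL^2}\le C_jk^\alpha$ with $C_j$ independent of $k$. Since $N_{\nu_j}=j^{-1/(2\gamma)}\lambda k$, the choice $s=0$ in \eqref{Fnu} shows that the left-hand side of $(3)$ is bounded independently of $k$. As $\omega(\nu_j)\to\infty$ when $k\to\infty$, property $(3)$ holds for $k$ large.

\step4{Compactness and dissipation}
The functions $\theta^j$ are uniformly bounded in $\dot H^{-\alpha}$, and $\theta^j(t)\to\theta(t)$ in $\dot H^{-\alpha}$ for every $t\ne t_*$. So $(1)$ follows by dominated convergence. For $k$ large we have $\nu_j\|W\|^2_{\gamma-\alpha}\ge\frac j2\|a^M\|_0^2$, and thus
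$$
\nu_j\int_0^T\|\theta^j\|^2_{\gamma-\alpha}\,dt\ge\frac j2\|a^M\|_0^2\int_{t_j'}^Te^{-2j(t-t_j')}\,dt\longrightarrow\frac14\|\sqrt R\|_0^2>0.\qedhere
$$
\end{proof}

\section{Anomalous dissipation with vanishing force}\label{S:NS}
\subsection{Main idea behind Theorem \ref{T:NS}}
By the scaling $(u,\nu)\mapsto(\lambda u(\cdot,\lambda t),\lambda\nu)$, we may take $T=1$. We place a wave at the dissipative frequency in thin bands around many horizontal translates of a curve $x=\Phi(y,t)$, which is carried by the shear $(\Phi_t,0)$. If the wave is stretched uniformly along the curve, its energy is inversely proportional to the square of the length of the curve. We start from a very long curve, so the wave has almost no energy at $t=0$. The shear then shortens the curve and feeds the wave.

Write $z(\sigma):=\sigma/\jb\sigma$, and abbreviate $\sigma=\Phi_y$ and $z=z(\Phi_y)$. For a constant $\mu>0$, the reduced system is
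\begin{equation}\label{string}
\Phi_{tt}+A^2L^{-3}z_y=0,\qquad\dot A=-\mu L^{2\gamma}A,\qquad L(t):=\frac1{2\pi}\int_\T\jb\sigma\,dy.
\end{equation}
The wave has $L^2$ norm $A/L$, and \eqref{string} implies the balance
\begin{equation}\label{stringen}
\frac12\frac d{dt}\big(\|\Phi_t\|_0^2+A^2L^{-2}\big)=-\mu A^2L^{2\gamma-2}.
\end{equation}
The equation for $\Phi$ is elliptic in $(y,t)$. We will solve it as a boundary value problem, and its smoothing effect is what shortens the curve.

\subsection{From the reduced system to Navier--Stokes}
\begin{proposition}[Realization]\label{P:real}
Let $(\Phi,A)$ be a smooth solution to \eqref{string} on $[0,1]$, with $\Phi$ of zero average in $y$ and $A>0$. Let $\eps>0$. For every sufficiently small $\nu$ there is a smooth zero-average solution $(u,F)$ to \eqref{NS} such that, at all times,
$$
\|F\|_0+N_\nu^{-1}\|\nabla F\|_0\le\eps,\qquad\|u-(\Phi_t,0)\|_0\le\frac AL+\eps,\qquad\nu\|u\|_\gamma^2\ge\mu A^2L^{2\gamma-2}-\eps.
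$$
\end{proposition}

\begin{proof}
The parameters are chosen in this order: $\eta>0$ small, $m\in\mathbb N$ large, and $k:=(\mu/\nu)^{1/(2\gamma)}$ large. Set $h:=\eta/m$. Constants $C$ may depend on $(\Phi,A,\mu)$, but not on $\eta,m,k$. Terms denoted by $o(1)$ vanish as $k\to\infty$, uniformly in time.

\step1{The phase}
On $\R\times\T$, let $n$ be the signed distance from $\Gamma_t:=\{x=\Phi(y,t)\}$, positive on the right, and let $\phi:=Ln$. This function is smooth in a fixed neighborhood of the curve. There $|\nabla\phi|=L(t)$, and $\Delta n=-z_y$ on $\Gamma_t$.

The total curvature of $\Gamma_t$ is zero, so all the level curves of $\phi$ have length $2\pi L$. Hence the signed area between $\Gamma_t$ and $\{\phi=c\}$ is $2\pi c$. Since $\Phi$ has zero average, the signed area between $\{x=0\}$ and $\{\phi=c\}$ is independent of $t$. This means that $\phi_t$ has zero integral on each level curve. Integrating along these curves, we find a smooth $\psi_*$ near $\Gamma_t$ with
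$$
\phi_t+\{\psi_*,\phi\}=0.
$$
Let $\psi_0(y,t)$ be periodic with $\nabla^\perp\psi_0=(\Phi_t,0)$. This shear transports $\Gamma_t$, so $\psi_0$ solves the same equation on $\Gamma_t$. Thus $\psi_*-\psi_0$ is constant along $\Gamma_t$. We normalize it to zero and write $\psi_*=\psi_0+\phi\,b$ with $b$ smooth.

For $\eta$ small, the translates in $x$ of the band $\{|\phi|<2h\}$ by multiples of $2\pi/m$ are disjoint. They cover a fraction at most $C\eta$ of $\T^2$. Functions supported in the band are extended $\frac{2\pi}m$-periodically in $x$.

\step2{The mean flow}
Fix $\chi\in C_c^\infty(-2,2)$ with $\chi(r)=r$ on $[-1,1]$, and set
$$
v:=\nabla^\perp\big(\psi_0+h\chi(\phi/h)\,b\big),\qquad D:=\partial_t+v\cdot\nabla.
$$
In the bands, $|v|\le C$ and $D\phi=(h\chi(\phi/h)-\phi)\{b,\phi\}$. In particular $D\phi=0$ for $|\phi|\le h$, and $|D(\phi/h)|\le C$ in the whole band. Applying $D$ to
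$$
v=\nabla^\perp\psi_0+\chi'(\phi/h)\,b\,\nabla^\perp\phi+h\chi(\phi/h)\nabla^\perp b
$$
gives $|Dv|\le C$ in the bands. Outside them $v=(\Phi_t,0)$. Hence
\begin{equation}\label{meanflow}
\|v-(\Phi_t,0)\|_0+\|Dv-(\Phi_{tt},0)\|_0\le C\eta^{1/2}.
\end{equation}

\step3{The wave}
Fix an even $\beta\in C_c^\infty(-1,1)$ with $\int_\R\beta^2=2\pi$, and set
$$
w:=W\nabla^\perp\phi,\qquad W(\phi,t):=\sqrt{2/\eta}\;AL^{-2}\beta(\phi/h)\sin k\phi,\qquad u:=v+w.
$$
Since $W$ is odd in $\phi$, its primitive $V:=\int_{-\infty}^\phi W$ is supported in the band, and $V=O(k^{-1})$. So $w=\nabla^\perp V$, and $u$ is divergence-free with zero average. Let $q(t):=\int_\R W^2\,d\phi$. By the coarea formula,
\begin{equation}\label{q}
\frac{mq}{2\pi}=A^2L^{-4}+o(1),\qquad\|w\|_0^2=\frac{mq}{2\pi}L^2=A^2L^{-2}+o(1).
\end{equation}

On the support of $w$ we have $D\phi=0$, and therefore $D\nabla^\perp\phi=\nabla^\perp\phi\cdot\nabla v$. Since $|\nabla\phi|=L$, this vector equals $(\dot L/L)\nabla^\perp\phi+g\nabla\phi$ for a smooth $g$ independent of $k$. Consequently
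\begin{equation}\label{linear}
Dw+w\cdot\nabla v=\Big(W_t+2\frac{\dot L}LW\Big)\nabla^\perp\phi+2gW\nabla\phi=\frac{\dot A}Aw+\nabla(2gV)-2V\nabla g.
\end{equation}

Again by $|\nabla\phi|=L$, we have $\|(-\Delta-k^2L^2)^iw\|_0=O(k^i)$ for every $i\ge0$. For some integer $J$ and all $r\ge0$,
$$
(1+r^{1/2})|r^\gamma-1|\le C(|r-1|+|r-1|^J).
$$
Using this with $r=|\xi|^2/(kL)^2$ on the Fourier side, we get
\begin{equation}\label{visc}
\nu\Lambda^{2\gamma}w=\mu L^{2\gamma}w+e,\qquad\|e\|_0+k^{-1}\|\nabla e\|_0=o(1).
\end{equation}

\step4{The self-interaction}
The field $w$ is tangent to the level curves of $n$, with constant length along each of them. Hence $w\cdot\nabla w=-L\Delta n\,W^2\nabla\phi$. On $\R\times\T$, write $W^2\nabla\phi=\nabla Q$, where $Q$ is constant between the bands and increases by $q$ across each of them. For a suitable additive constant, the function
$$
\tilde Q:=Q-\frac{mq}{2\pi}(x-\Phi)
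$$
is periodic and $|\tilde Q|\le C/m$. Since $\sigma z_y=-\partial_y\jb\sigma^{-1}$, we obtain
\begin{equation}\label{quad}
w\cdot\nabla w=\frac{mqL}{2\pi}(z_y,0)+\nabla\Big(Lz_y\tilde Q+\frac{mqL}{2\pi\jb\sigma}\Big)-L\tilde Q\nabla z_y-L(\Delta n+z_y)W^2\nabla\phi.
\end{equation}
In the bands $|\Delta n+z_y|\le Ch$ and $W^2\le C/\eta$. So the last two terms are bounded by $C/m$, and their gradients are bounded by $k(C/m+o(1))$.

\step5{Conclusion}
We add $Dv$, $\nu\Lambda^{2\gamma}v$, \eqref{linear}, \eqref{visc} and \eqref{quad}, and move the gradients into the pressure. By \eqref{q}, the leading terms are
$$
\big(\Phi_{tt}+A^2L^{-3}z_y,\,0\big)+\Big(\frac{\dot A}A+\mu L^{2\gamma}\Big)w,
$$
which vanish by \eqref{string}. Since $v$ does not depend on $k$, the remaining force satisfies
$$
\|F\|_0+k^{-1}\|\nabla F\|_0\le C\eta^{1/2}+Cm^{-1}+o(1).
$$
As $N_\nu=\mu^{-1/(2\gamma)}k$, this proves the first claim. The other two follow from \eqref{meanflow}, \eqref{q} and \eqref{visc}.
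\end{proof}

\subsection{Solving the reduced system}
\begin{proposition}[Curves of diverging initial length]\label{P:string}
There exist $\mu,c>0$ and smooth solutions $(\Phi^j,A^j)$ to \eqref{string} on $[0,1]$, with $\Phi^j$ of zero average and $A^j(0)=1$, such that $L^j(0)\to\infty$, the sequence $\Phi^j_t(\cdot,0)$ converges in $L^2(\T)$, and
$$
\int_0^1(A^j)^2(L^j)^{2\gamma-2}\,dt\ge c.
$$
\end{proposition}

\begin{proof}
For $r\in[\frac12,1)$ let $\Phi_0(y):=-\log|1-re^{iy}|$. This function is smooth, even, decreasing on $[0,\pi]$, and has zero average. Moreover $-\log2\le\Phi_0\le\log(C/|y|)$ for $|y|\le\pi$. Set $S:=\|\Phi_0'\|_{L^\infty}$ and $\kappa_r:=\frac14\jb S^{-3}$. Constants $C$ are independent of $r$.

\step1{The Dirichlet problem}
Given a H\"older continuous $\kappa:[0,1]\to[\kappa_r,1]$, consider
\begin{equation}\label{dir}
\Phi_{tt}+\kappa(t)\,z(\Phi_y)_y=0,\qquad\Phi(\cdot,0)=\Phi_0,\qquad\Phi(\cdot,1)=0.
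\end{equation}
Modify $z$ outside $[-S,S]$ so that it remains smooth and odd, with $z'$ between two positive constants. Convex minimization gives a unique weak solution, and the comparison principle holds. Comparison with $\Phi(y+\xi,t)\pm S|\xi|$ gives $|\sigma|\le S$, so the modification plays no role. By difference quotients, $\sigma\in H^1$ solves
$$
\sigma_{tt}+(\kappa z'(\sigma)\sigma_y)_y=0
$$
with smooth boundary values. The De Giorgi--Nash estimate up to the boundary \cite[Chapter 8]{GT} bounds $\sigma$ in $C^\delta(\T\times[0,1])$, where $\delta>0$ and the bound depend only on $r$. Then \eqref{dir} is a linear equation with H\"older coefficients, and $\Phi$ is $C^2$ up to the boundary, with H\"older second derivatives \cite[Chapter 6]{GT}.

The average of $\Phi$ is affine in $t$, hence zero. By uniqueness $\Phi$ is even in $y$. The maximum principle gives $\Phi\ge-\log2$, and $\sigma\le0$ on $[0,\pi]\times[0,1]$. Thus $M(t):=\Phi(0,t)$ is the maximum of $\Phi(\cdot,t)$. It is nonnegative, convex by \eqref{dir}, and vanishes at $t=1$, so it is nonincreasing. By the monotonicity in $y$,
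\begin{equation}\label{LM}
M/\pi\le L\le C(1+M).
\end{equation}

\step2{Shortening}
Assume that $\kappa(t)\ge c_0t$ for some $c_0\in(0,1]$. We claim that
\begin{equation}\label{logbound}
L(t)\le C\log\frac e{c_0t},
\end{equation}
with $C$ independent of $c_0$. For $\lambda>0$ let $I(t):=\frac12\int_\T(\Phi-\lambda)_+^2\,dy$. Then $I(0)\le Ce^{-\lambda}$, and $I$ vanishes near $t=1$. Since $z\sigma\ge(|\sigma|-1)_+$,
$$
I''\ge\kappa\int_{\{\Phi>\lambda\}}z\sigma\,dy\ge2\kappa\,(M-\lambda-\pi)_+.
$$
As $M$ is nonincreasing, it follows that
$$
Ce^{-\lambda}\ge I(0)=\int_0^1sI''(s)\,ds\ge\frac23c_0t^3\,(M(t)-\lambda-\pi)_+.
$$
The choice $\lambda=\log\frac e{c_0t^3}$, together with \eqref{LM}, gives \eqref{logbound}.

\step3{The fixed point}
Fix $c_0$ so small that $\frac14(C\log\frac e{c_0t})^{-3}\ge c_0t$ on $(0,1]$. Then fix $\mu$ so small that \eqref{logbound} implies
$$
A(t):=\exp\Big(-\mu\int_0^tL^{2\gamma}\,ds\Big)\ge\frac12.
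$$
Both constants are independent of $r$. If $\max\{c_0t,\kappa_r\}\le\kappa\le1$, then $\tilde\kappa:=A^2L^{-3}$ obeys the same bounds. By Step 1, it also satisfies $\|\tilde\kappa\|_{C^\delta}\le C_r$, where we may take $C_r\ge1$. These conditions define a nonempty compact convex subset of $C^0([0,1])$. The map $\kappa\mapsto\tilde\kappa$ is continuous on it, by the uniqueness and the $C^\delta$ bound in Step 1.

Schauder's fixed point theorem gives a solution to \eqref{string}, which is smooth by elliptic bootstrap. It satisfies $\frac12\le A\le1$, and $1\le L\le C$ on $[\frac12,1]$. This gives the lower bound in the statement. Moreover $L(0)\ge\frac1\pi\log\frac1{1-r}\to\infty$ as $r\to1$.

\step4{Compactness of the initial velocity}
Let $U:=\Phi_t$. Since $\frac12\frac{d^2}{dt^2}\|\Phi\|_0^2\ge\|U\|_0^2$, we have $\int_0^1t\|U\|_0^2\,dt\le\frac12\|\Phi_0\|_0^2\le C$. By \eqref{stringen} and \eqref{logbound}, it follows that $\|U(t)\|_0\le C$ for all $t$.

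Fix a small $t>0$, set $\ell:=\log(1/t)$, and assume $1-r\le t^2$. Then $\Phi_0\ge2\ell-C$ for $|y|\le t^2$, and $\|\Phi(2t)-\Phi_0\|_0\le Ct$. Averaging over $|y|\le t^2$ gives $M(2t)\ge2\ell-C$. By \eqref{LM} and \eqref{logbound},
\begin{equation}\label{twosided}
L\ge\ell/C\ \text{ and }\ \kappa\le C\ell^{-3}\ \text{ on }[0,2t],\qquad L\le C\ell\ \text{ on }[t,2t].
\end{equation}
Let $\bar U:=t^{-1}(\Phi(2t)-\Phi(t))$ be the time average of $U$ on $[t,2t]$. Then $\|\bar U_y\|_{L^1}\le C\ell/t$. Since $U_t=-\kappa z_y$ and $|z|\le1$, we get $|\langle U(0)-U(s),\bar U\rangle|\le C\ell^{-2}$ for $s\le2t$. Hence
\begin{equation}\label{orth}
|\langle U(0)-\bar U,\bar U\rangle|\le C\ell^{-2}.
\end{equation}
The function $\Psi(s):=\Phi(s)-\Phi(t)-(s-t)\bar U$ vanishes at $s=t$ and $s=2t$, and $\|\Psi_y\|_{L^1}\le C\ell$ in between. Integrating by parts,
$$
\frac1t\int_t^{2t}\|U\|_0^2\,ds-\|\bar U\|_0^2=\frac1t\int_t^{2t}\|\Psi_s\|_0^2\,ds=-\frac1t\int_t^{2t}\kappa\,\langle\Psi_y,z\rangle\,ds\le C\ell^{-2}.
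$$
By \eqref{stringen}, \eqref{logbound} and \eqref{twosided}, we also have $\|U(0)\|_0^2\le\|U(s)\|_0^2+C\ell^{-2}$ for $s\le2t$. Therefore $\|U(0)\|_0^2\le\|\bar U\|_0^2+C\ell^{-2}$, and \eqref{orth} yields
$$
\|U(0)-\bar U\|_0^2\le C\ell^{-2}.
$$
For fixed $t$, the functions $\bar U$ have zero average and uniformly bounded variation, so they form a precompact subset of $L^2(\T)$. Since $\ell$ is arbitrarily large, the functions $U(0)$ are totally bounded along any sequence $r_j\to1$. We pass to a convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:NS}]
Let $(\Phi^j,A^j)$ be given by Proposition \ref{P:string}, and set $u_0:=(\lim_j\Phi^j_t(\cdot,0),0)$. Choose $\nu_j\downarrow0$ such that Proposition \ref{P:real} applies to $(\Phi^j,A^j)$, with $\eps=1/j$, for all $\nu\le\nu_j$. For $\nu\in(\nu_{j+1},\nu_j]$ let $(u^\nu,F^\nu)$ be the resulting solution, and for $\nu>\nu_1$ take the zero solution. The forces have the required decay, and
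$$
\|u^\nu(0)-u_0\|_0\le\|(\Phi^j_t(\cdot,0),0)-u_0\|_0+\frac1{L^j(0)}+\frac1j\longrightarrow0,\qquad\nu\int_0^1\|u^\nu\|_\gamma^2\,dt\ge\mu c-\frac1j.\qedhere
$$
\end{proof}

\end{document}
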